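# A Marcinkiewicz theorem for expected signatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Marcinkiewicz conjecture of Chevyrev, Friz and Ravot Licheri in every dimension. If the signature cumulant $\log\mathbb E S$ of a random grouplike tensor series is a polynomial, then it equals $v_0+\frac12\sum_r v_r^2$ for some Lie polynomials $v_r$, and $S$ has the law of a Brownian motion with drift on the group at time one. The proof uses only positivity on shuffle squares. It also classifies all cumulants that have finite order as differential operators and a positive radius of convergence.

## 1. Introduction

Let $T$ be the algebra of real polynomials in noncommuting letters $x_1,\dots,x_d$, and let $\widehat T$ be the algebra of formal series. Write $A(w)$ for the coefficient of a word $w$ in $A\in\widehat T$, extended linearly in $w$. Let $L=\bigoplus_{n\ge1}L_n\subset T$ be the free Lie algebra. Fix a homogeneous basis $(\ell_a)$ of $L$, and put $|a|=\deg\ell_a$.

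A series $S$ is *grouplike* if $S(\varnothing)=1$ and $S(u⧢w)=S(u)S(w)$, where $⧢$ is the shuffle product. Signatures of paths and of geometric rough paths are grouplike. For a random grouplike $S$ with integrable coefficients, $\log\mathbb ES$ is its *signature cumulant*.

For $d=1$, Marcinkiewicz's theorem [M] says that a polynomial cumulant has degree at most two. Friz, Lyons and Seigal [FLS, §5] suggested that polynomial signature cumulants should be related to higher-order Brownian rough paths. The precise conjecture is the following.

**Conjecture** (Chevyrev, Friz and Ravot Licheri [CFR, Conjecture 1]). *If $P=\log\mathbb ES$ is a polynomial, then $P\in L+LL$. That is, $P$ has Poincaré–Birkhoff–Witt (PBW) degree at most two.*

### Previous results

Three partial results are proved in [CFR, Theorems 1.2–1.4].

- The conjecture holds if $P$ lies in the enveloping algebra of a Lie subalgebra that becomes abelian in a finite-dimensional quotient of $L$, provided this quotient preserves the PBW degree of $P$.
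- The highest weighted component of $P$ cannot be a nonzero multiple of $\ell^k$ with $\ell\in L$ and $k\ge3$.
- The lowest weighted component has PBW degree at most two, with positive semidefinite quadratic part.

Bronder [B, Theorem 2.4] excludes symmetrised PBW monomials of degree at least three that have two or more factors in $L_1$. He proves the conjecture when $d=2$ and the PBW expansion of $P$ involves only $x_1,x_2,[x_1,x_2]$ [B, Corollary 3.2].

He also identifies two obstacles. First, the analogous statement is false on the Heisenberg group. Second, the example
$$
\tfrac12(x_1^2+x_2^2)-\varepsilon[x_1,x_2]^4+\tfrac12\sum_{|a|=5}\ell_a^2 \tag{1.1}
$$
defeats all leading-term tests based on weighting the letters. He excludes it for $\varepsilon\ge3.6\cdot10^{-5}$ by computer-assisted certificates.

### Results

Call $A\in\widehat T$ *positive* if $A(u⧢u)\ge0$ for every $u\in T$. Every expected signature is positive, since $(\mathbb ES)(u⧢u)=\mathbb E[S(u)^2]$.

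**Theorem A.** *For a polynomial $P$ with $P(\varnothing)=0$, the following are equivalent.*

1. *$e^P=\mathbb ES$ for a random grouplike series $S$.*
2. *$e^P$ is positive.*
3. *$P=v_0+\frac12\sum_{r=1}^k v_r^2$ for some $v_0,\dots,v_k\in L$.*

*In this case $S$ has the law of $S_1$, where*
$$dS_t=S_t\Big(v_0\,dt+\sum_r v_r\circ dB^r_t\Big),\qquad S_0=1,$$
*and the $B^r$ are independent standard Brownian motions.*

This proves the conjecture. It also gives positivity of the entire quadratic part, which the conjecture does not assert. In particular, (1.1) is excluded for every $\varepsilon\neq0$.

We prove a more general statement. Let $P(\varnothing)=0$. Say that $P$ has *order at most $m$* if
$$P(u_1⧢\cdots⧢u_{m+1})=0\quad\text{for all nonempty words }u_1,\dots,u_{m+1}.$$
Say that $P$ is *convergent* if $\|P\|_r:=\sum_w|P(w)|r^{|w|}$ is finite for some $r>0$. A polynomial is convergent and has finite order, equal to its PBW degree.

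**Theorem B.** *For a convergent series $P$ of finite order with $P(\varnothing)=0$, the following are equivalent.*

1. *$e^P=\mathbb ES$ for a random grouplike series $S$.*
2. *$e^P$ is positive.*
3. *$P=v_0+\frac12\sum_{a,b}c_{ab}\ell_a\ell_b$, where $v_0$ is a Lie series and $(c_{ab})$ is symmetric and positive semidefinite.*

*In this case the law of $S$ is unique.*

The new assertion is that (1), or merely (2), implies (3). The implication (3)⇒(1) is standard. Uniqueness is due to Chevyrev and Lyons [CL] for infinite radius of convergence. For positive radius, uniqueness and (1)⇔(2) appear in Zhao [Z, Corollary 19.2 and Theorem 19.3]. We prove all the implications directly.

### Method

We use positivity and matrix developments, as in *Orthogonal polynomials on path-space* [CFL+]. There an expected signature is treated as a positive functional on a commutative polynomial algebra whose variables are dual to $L$. This algebra has two degrees, the tensor degree and the shuffle degree [CFL+, §3.1]. The functional is studied through matrix developments, whose higher moments are controlled by iterated coproducts [CFL+, §2.3].

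We use iterated coproducts to scale the two degrees independently. Take the $N$-th tensor power of a matrix development dilated by $z$. A product of $k$ Lie elements of total tensor degree $n$ then scales as $N^k|z|^n$. Combining several such tensor powers isolates one component of the top-order part of $P$, even when it is hidden as in (1.1).

The remaining difficulty is that the Lie elements in this component do not commute. We overcome it by constructing matrices for which all brackets of a given length are nearly prescribed multiples of one positive matrix. A spectral form of the classical ridge inequality then rules out order three and above.

We use the following standard facts from [R, Chapters 1 and 3]. A series without constant term is a Lie series if and only if it vanishes on every shuffle of two nonempty words. The inverse of a grouplike series is obtained by reversing each word $w$ and multiplying by $(-1)^{|w|}$.

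All matrix norms are operator norms. We write $\mathfrak s(A)$ for the largest real part of an eigenvalue of $A$.

## 2. Tensor products and the ridge inequality

The iterated coproduct
$$
\Delta_NA=\sum_{u_1,\dots,u_N}A(u_1⧢\cdots⧢u_N)\,u_1\otimes\cdots\otimes u_N
$$
is the algebra morphism that sends each letter to the sum of its $N$ copies, one in each tensor factor. Let $\Delta'_NA$ be the part in which every word is nonempty. Both are symmetric under permutations of the factors.

Extend $\|\cdot\|_r$ to such series using total word length. This norm is submultiplicative. Since $\Delta_k$ sends a word of length $n$ to a sum of $k^n$ tensors of words,
$$\|\Delta_k'A\|_r\le\|A\|_{kr}.$$

From now on, let $P\ne0$ be convergent, of order exactly $m$, with $P(\varnothing)=0$. Fix $\rho>0$ with $\|P\|_{m\rho}<\infty$. Sorting terms by the positions of their nonempty words gives
$$
\Delta_NP=\sum_{k=1}^m\frac1{k!}\sum_{s_1,\dots,s_k\ \mathrm{distinct}}(\Delta'_kP)_{s_1\dots s_k}. \tag{2.1}
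$$
The subscripts indicate the occupied tensor factors. Consequently,
$$
\|\Delta_NP\|_\rho<\infty,\qquad \|\Delta_Ne^P\|_\rho\le \exp\|\Delta_NP\|_\rho<\infty
\qquad\text{for every }N. \tag{2.2}
$$
The radius $\rho$ does not depend on $N$.

For a tuple $X=(X_1,\dots,X_d)$ of complex square matrices of equal size, put $\|X\|=\max_i\|X_i\|$. A *system* is a list $\pi=(X^1,\dots,X^N)$ of such tuples with $\|X^s\|\le\rho$. The evaluation
$$u_1\otimes\cdots\otimes u_N\longmapsto u_1(X^1)\otimes\cdots\otimes u_N(X^N)$$
is an algebra morphism, contractive for $\|\cdot\|_\rho$. Denote the image of $\Delta_NP$ by $\pi(P)$. The image of $\Delta_Ne^P$ is then $e^{\pi(P)}$.

Let $\pi\otimes\bar\pi$ be the system $(X^1,\dots,X^N,\bar X^1,\dots,\bar X^N)$, where bars denote entrywise conjugation.

**Lemma 1.** *Suppose $e^P$ is positive. Every system satisfies*
$$2\,\mathfrak s\big(\pi(P)\big)\le \mathfrak s\big((\pi\otimes\bar\pi)(P)\big). \tag{2.3}$$
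*If all its matrices are skew-Hermitian, then $\mathfrak s(\pi(P))\le0$.*

Spectral comparisons of first and second moments are used for polynomial cumulants in [CFR, §4] and [B, Lemma 2.1].

*Proof.* Put $A=\pi(P)$ and $\mathcal A=(\pi\otimes\bar\pi)(P)$. Let $\mathcal A$ act on matrices through the identification $(B\otimes\bar C)\Theta=B\Theta C^*$.

Let $\mathcal L$ be the complex-linear extension of the functional $e^P$ to the complexified shuffle algebra. Positivity and $\mathcal L(1)=1$ give
$$\mathcal L(f⧢\bar f)\ge|\mathcal Lf|^2.$$
Consider the following matrix with entries in that algebra:
$$
U_n=\sum_{|u_1|+\dots+|u_N|\le n}(u_1⧢\cdots⧢u_N)\;u_1(X^1)\otimes\cdots\otimes u_N(X^N).
$$
By (2.2), $\mathcal L(U_n)\to e^A$ and $\mathcal L(U_n\Theta U_n^*)\to e^{\mathcal A}\Theta$.

Apply the inequality to $f=y^*U_nv$, for arbitrary vectors $y,v$, and let $n\to\infty$. This gives
$$e^{\mathcal A}\Theta\ge e^A\Theta e^{A^*}$$
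for $\Theta=vv^*$, and hence for every $\Theta\ge0$. By induction, $e^{k\mathcal A}I\ge e^{kA}e^{kA^*}$ for all integers $k\ge1$. The spectral radius formula gives (2.3).

Now suppose the matrices are skew-Hermitian, and put $X_i=\sum_s(X_i^s)_s$. The operator $\mathcal A$ is the sum of the homogeneous components of $P$ evaluated at the maps $\Theta\mapsto X_i\Theta+\Theta X_i^*$. These maps annihilate $I$, so $\mathcal AI=0$. Thus $e^Ae^{A^*}\le I$, and $\mathfrak s(A)\le0$. ∎

## 3. Three elementary lemmas

If $B$ is normal, every eigenvalue of $B+E$ lies within $\|E\|$ of the spectrum of $B$, by the Neumann series. In particular,
$$\mathfrak s(B+E)\le\mathfrak s(B)+\|E\|. \tag{3.1}$$
Our matrices will have unbounded dimension, so a lower bound needs an additional hypothesis. The *relative dimension* of a subspace is its dimension divided by that of the ambient space.

**Lemma 2.** *Let $B_t$ be a uniformly bounded sequence of Hermitian matrices of arbitrary sizes, and let $\|E_t\|\to0$. Suppose that $v^*B_tv\ge\lambda\|v\|^2$ on a subspace of relative dimension at least $c$, where $\lambda\in\mathbb R$ and $c>0$ are fixed. Then*
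$$\liminf_t\mathfrak s(B_t+E_t)\ge\lambda.$$

*Proof.* After adding a fixed multiple of the identity, we may assume $B_t\ge0$ and $\lambda>0$. Let $\tau$ be the normalised trace. For each fixed integer $k\ge1$, the min–max principle gives
$$\big|\tau((B_t+E_t)^k)\big|\ge\tau(B_t^k)-o(1)\ge c\lambda^k-o(1).$$
So the lower limit of the spectral radii of $B_t+E_t$ is at least $c^{1/k}\lambda$. Letting $k\to\infty$ shows that it is at least $\lambda$.

Every eigenvalue $z$ of $B_t+E_t$ lies within $\|E_t\|$ of $[0,\infty)$. Therefore $\operatorname{Re}z\ge|z|-2\|E_t\|$, and the claim follows. ∎

For a matrix $Y$ on $\mathbb C^n$, write
$$\widehat Y=\frac1N\sum_{s=1}^N(Y)_s$$
for its average over the factors of $(\mathbb C^n)^{\otimes N}$. It preserves $\operatorname{Sym}^N(\mathbb C^n)$, and $\|\widehat Y\|\le\|Y\|$.

**Lemma 3.** *Let $0\le R\le I$ with $\|R\|=1$, and let $0<\delta<1$. In $\operatorname{Sym}^N(\mathbb C^n)$, the spectral subspace of $\widehat R$ for $[1-\delta,1]$ has relative dimension at least $(\delta/2)^{n-1}$.*

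*Proof.* Take an orthonormal eigenbasis $e_1,\dots,e_n$ of $R$ with $Re_1=e_1$. The monomials $e_1^{k_1}\cdots e_n^{k_n}$ of degree $N$ form an eigenbasis of $\widehat R$. The eigenvalue is at least $1-\delta$ whenever $k_2+\dots+k_n\le\delta N$. The proportion of these monomials is
$$\prod_{i=1}^{n-1}\frac{\lfloor\delta N\rfloor+i}{N+i}\ge(\delta/2)^{n-1}.\qquad∎$$

**Lemma 4.** *Let $m\ge3$ and $\eta\in\{1,-1\}$. There is $\zeta\in\mathbb C$ with $\zeta^m=\eta$ such that*
$$
\operatorname{Re}\Big(\eta\prod_{i=1}^m(r_i\zeta+r_i'\bar\zeta)\Big)\le1
\qquad\text{for all }r_i,r_i'\in[0,1].
$$

*Proof.* The expression is affine in each variable. It therefore suffices to consider factors in $\{0,\zeta,\bar\zeta,2\operatorname{Re}\zeta\}$. Any root $\zeta$ with $|\operatorname{Re}\zeta|\le\frac12$ works.

For $m\ge6$, the roots are spaced by at most $\pi/3$, so one has argument in $[\pi/3,2\pi/3]$. For $m=3$ or $5$, take $\zeta=\eta e^{2\pi\mathrm i/m}$. For $m=4$ and $\eta=1$, take $\zeta=\mathrm i$.

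For $m=4$ and $\eta=-1$, take $\zeta=e^{\pi\mathrm i/4}$. A nonzero product with exactly $k$ factors equal to $\sqrt2$ has modulus $2^{k/2}$ and argument of absolute value at most $(4-k)\pi/4$. Its real part is at least $-1$ if $k\le1$, and is nonnegative if $k\ge2$. ∎

## 4. Matrices with prescribed brackets

A matrix commutator has trace zero, so it cannot be close to a nonzero scalar. The next proposition provides a substitute.

**Proposition 5.** *Let $j\ge1$, let $\chi:L_j\to\mathbb R$ be linear, and let $\delta>0$. There are a skew-Hermitian tuple $X$ and a matrix $R$, with $0\le R\le I$ and $\|R\|=1$, such that*
$$\|\ell_a(X)-\mathrm i\,\chi(\ell_a)R\|\le\delta\qquad\text{whenever }|a|=j.$$

*Proof.* For $j=1$, take the scalars $X_i=\mathrm i\chi(x_i)$ and $R=1$. Assume $j\ge2$. We first solve the problem for Poisson brackets, and then quantise.

**Step 1: polynomials with constant brackets.** Extend $\chi$ linearly to the span of all words of length $j$. Introduce real coordinates $q_w,p_w$ for $1\le|w|\le j-1$. On the resulting space $\mathbb R^{2n}$, use the bracket
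$$\{f,g\}=\sum_w\big(\partial_{p_w}f\,\partial_{q_w}g-\partial_{q_w}f\,\partial_{p_w}g\big).$$

Put $q=1+\sum_wq_ww\in T$. Define a linear functional $p$ on $T$ by setting $p(w)=p_w$ for $1\le|w|<j$, $p(w)=\chi(w)$ for $|w|=j$, and $p(w)=0$ otherwise. For $A\in T$ without constant term, let
$$F_A=p(qA).$$
This is a polynomial function on $\mathbb R^{2n}$, with
$$\partial_{p_w}F_A=(qA)(w),\qquad\partial_{q_w}F_A=p(wA).$$

If $A'$ also has no constant term, then $p(wA')=0$ for $|w|\ge j$. Since $(qA)(\varnothing)=0$, it follows that
$$\sum_w\partial_{p_w}F_A\,\partial_{q_w}F_{A'}=p(qAA').$$
Hence $\{F_A,F_{A'}\}=F_{[A,A']}$. Moreover, $F_\ell$ is the constant $\chi(\ell)$ for every $\ell\in L_j$.

Give $q_w$ weight $|w|$ and $p_w$ weight $j-|w|$. All these weights are positive. If $A$ is homogeneous of degree $k\le j$, then $F_A$ is homogeneous of weight $j-k$. The Poisson bracket lowers total weight by $j$.

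**Step 2: a logarithmic cutoff.** The polynomial
$$\Omega=\sum_w\Big(q_w^{\,2\cdot j!/|w|}+p_w^{\,2\cdot j!/(j-|w|)}\Big)$$
is weighted homogeneous, proper, and positive away from the origin. Put $u=\log\Omega$. A weighted dilation changes $u$ by a constant. So if $h$ is smooth away from the origin and homogeneous of weight $k$, then $\{u,h\}$ is homogeneous of weight $k-j$.

Choose a smooth $\psi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For $0<\gamma<1$, define
$$g_i=\psi(\gamma u)F_{x_i},\qquad f=\psi(\gamma u)^j.$$
Here $\psi(\gamma u)$ is given the value $1$ at the origin. These functions are smooth and compactly supported. Also $0\le f\le1$, with $f=1$ near the origin.

Away from the origin, the Leibniz rule gives
$$
\{\phi(\gamma u)h,\tilde\phi(\gamma u)\tilde h\}
=\phi\tilde\phi\,\{h,\tilde h\}
+\gamma\phi'\tilde\phi\,h\{u,\tilde h\}
+\gamma\phi\tilde\phi'\,\tilde h\{h,u\},
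$$
where $\phi,\tilde\phi$ and their derivatives are evaluated at $\gamma u$.

Write $\ell(g)$ for the evaluation of a Lie polynomial using Poisson brackets. By induction, a bracket monomial $\ell$ of degree $k\le j$ satisfies
$$\ell(g)=\psi(\gamma u)^kF_\ell+\sum_\nu\gamma^{e_\nu}\phi_\nu(\gamma u)h_\nu.$$
The sum is finite and each $e_\nu\ge1$. Each $\phi_\nu$ is a polynomial in $\psi$ and its derivatives, and is therefore bounded. Each $h_\nu$ is smooth away from the origin and homogeneous of weight $j-k$. None of these data depends on $\gamma$.

When $k=j$, the functions $h_\nu$ have weight zero. They are bounded, because they take all their values on the compact set $\{\Omega=1\}$. We can therefore fix $\gamma$ so small that
$$\|\ell_a(g)-\chi(\ell_a)f\|_\infty\le\delta/2\qquad(|a|=j). \tag{4.1}$$

**Step 3: quantisation.** We use Weyl's clock-and-shift matrices. Place the supports inside a large cube, and regard the functions as smooth functions on a torus of period $2\pi/\kappa$. For $\nu=(\nu',\nu'')\in\mathbb Z^n\times\mathbb Z^n$, put
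$$
e_\nu=e^{\mathrm i\kappa(\nu'\cdot q+\nu''\cdot p)},\qquad
\omega(\nu,\mu)=\nu''\cdot\mu'-\nu'\cdot\mu''.
$$
Here $q$ and $p$ denote the coordinate vectors. Then $\{e_\nu,e_\mu\}=-\kappa^2\omega(\nu,\mu)e_{\nu+\mu}$.

For a positive integer $K$, define unitary operators on $\ell^2((\mathbb Z/K\mathbb Z)^n)$ by
$$(W_\nu\varphi)(y)=e^{\pi\mathrm i\,\nu'\cdot(2y+\nu'')/K}\varphi(y+\nu'').$$
Direct calculation gives
$$W_\nu W_\mu=e^{\pi\mathrm i\,\omega(\nu,\mu)/K}W_{\nu+\mu},\qquad W_\nu^*=W_{-\nu}.$$
The trace of $W_\nu$ vanishes unless $\nu\in K\mathbb Z^{2n}$.

For smooth $h$, set $\operatorname{Op}h=\sum_\nu\hat h(\nu)W_\nu$. This matrix is Hermitian if $h$ is real, and its norm is at most $\sum_\nu|\hat h(\nu)|$. As $K\to\infty$, dominated convergence gives
$$
\|\operatorname{Op}h\operatorname{Op}\tilde h-\operatorname{Op}(h\tilde h)\|\to0,
\qquad\tau(\operatorname{Op}h)\to\int h, \tag{4.2}
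$$
where both the trace and the integral are normalised.

Let $h$ be real. Apply the first limit to the smooth square roots of $h-\min h+\varepsilon$ and $\max h-h+\varepsilon$, for arbitrary $\varepsilon>0$. This shows that
$$\operatorname{spec}(\operatorname{Op}h)\subset[\min h-o(1),\max h+o(1)]. \tag{4.3}$$

By (4.2), we also have $\liminf_K\|\operatorname{Op}f\|^{2k}\ge\int f^{2k}$ for every $k$. Together with (4.3), this shows that the largest eigenvalue of $\operatorname{Op}f$ tends to $1$ and that its negative part tends to zero. Let $R$ be its positive part divided by the norm of that positive part. For large $K$,
$$0\le R\le I,\qquad\|R\|=1,\qquad\|R-\operatorname{Op}f\|=o(1). \tag{4.4}$$

Finally, put $c=\kappa^2K/(2\pi)$. Then
$$[\mathrm icW_\nu,\mathrm icW_\mu]=-2c\sin\big(\pi\omega(\nu,\mu)/K\big)\;\mathrm icW_{\nu+\mu}.$$
The multiplier $-2c\sin(\pi\omega/K)$ tends to $-\kappa^2\omega$, and its modulus is at most $\kappa^2|\omega|$. Expand an iterated commutator in Fourier series. The resulting multipliers grow at most polynomially in the frequencies, uniformly in $K$, while the Fourier coefficients decrease rapidly. Dominated convergence gives
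$$(\mathrm ic)^{-1}\ell(\mathrm ic\operatorname{Op}g)=\operatorname{Op}(\ell(g))+o(1)\qquad(\ell\in L).$$

Thus the skew-Hermitian matrices $X_i=\mathrm i\,c^{1-1/j}\operatorname{Op}g_i$ satisfy
$$\ell_a(X)=\mathrm i\operatorname{Op}(\ell_a(g))+o(1)\qquad(|a|=j).$$
Combining this with (4.1), (4.3) and (4.4) proves the proposition for large $K$. ∎

## 5. The order is at most two

**Proposition 6.** *If $e^P$ is positive, then $m\le2$.*

*Proof.* Suppose that $m\ge3$.

**Step 1: a component of top order.** Let $Q=\Delta'_mP$, which is nonzero and symmetric. In each tensor factor, $Q$ vanishes on shuffles of two nonempty words, because $P$ has order $m$. Its component $Q_\nu$ of multidegree $\nu=(\nu_1,\dots,\nu_m)$ therefore belongs to $L_{\nu_1}\otimes\cdots\otimes L_{\nu_m}$.

Among nondecreasing multidegrees with a nonzero component, let $\mathbf n=(n_1,\dots,n_m)$ be lexicographically smallest. Put $\beta=m+1$. Then
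$$Q_\nu\ne0\quad\Longrightarrow\quad\sum_i\beta^{-\nu_i}\le\sum_i\beta^{-n_i}, \tag{5.1}$$
with equality only if $\nu$ is a rearrangement of $\mathbf n$. Indeed, sort $\nu$ and suppose it first differs from $\mathbf n$ at position $k$. Then $\nu_k\ge n_k+1$, so
$$\sum_{i\ge k}\beta^{-\nu_i}\le m\beta^{-n_k-1}<\beta^{-n_k}.$$

Let $J$ be the set of entries of $\mathbf n$, and let $\alpha_j$ be the multiplicity of $j\in J$. Write the sum of the $Q_\nu$ over the distinct rearrangements of $\mathbf n$ as
$$m!\sum h_{a_1\dots a_m}\,\ell_{a_1}\otimes\cdots\otimes\ell_{a_m}.$$
The array $h$ is finite, real, symmetric and nonzero. For a family of operators $Z=(Z_a)_{|a|\in J}$ on one space, define
$$H(Z)=\sum h_{a_1\dots a_m}Z_{a_1}\cdots Z_{a_m}.$$
By symmetry, $H(Z)$ is Hermitian when all the $Z_a$ are Hermitian.

On scalar arguments, $H$ is a nonzero polynomial, homogeneous of degree $\alpha_j$ in the variables with $|a|=j$. Choose real numbers $\chi_a$ such that
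$$H(\chi)=\eta\in\{1,-1\}.$$
Choose $\zeta$ by Lemma 4.

Fix $0<\delta<1$. For each $j\in J$, Proposition 5 provides $X^{(j)}$ and $R_j$ such that the Hermitian matrices $Y_a=-\mathrm i\,\ell_a(X^{(j)})$ satisfy
$$\|Y_a-\chi_aR_j\|\le\delta\qquad(|a|=j). \tag{5.2}$$
These matrices remain fixed while the integer $t$ below tends to infinity.

**Step 2: separation of scales.** Put
$$D=n_m,\qquad M=m\beta^D,\qquad b_j=\beta^{D-j},\qquad \Gamma=mM+\sum_{i=1}^m b_{n_i}.$$
Choose $\theta_j$ on the unit circle with $\mathrm i\theta_j^j=\zeta$, and set
$$N_j=t^{M+(j+1)b_j},\qquad z_j=\theta_jt^{-b_j}.$$
Let $\pi_t$ consist of $N_j$ copies of $z_jX^{(j)}$ for each $j\in J$. We call these the factors of type $j$.

Let $r=\max\big(1,\max_j\|X^{(j)}\|\big)$, and choose a positive integer $t_0\ge r/\rho$. Then $\pi_t$ is a system for $t\ge t_0$.

Expand $\pi_t(P)$ using (2.1). Group the terms by the number $k$ of occupied factors, their types $j_1,\dots,j_k$, and their degrees $\nu_1,\dots,\nu_k$. The norm of one group is at most
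$$
\|(\Delta'_kP)_\nu\|_r\prod_{i=1}^kN_{j_i}|z_{j_i}|^{\nu_i}
=\|(\Delta'_kP)_\nu\|_r\;t^{\,kM+\sum_i b_{j_i}(1+j_i-\nu_i)}. \tag{5.3}
$$
Since $\beta\ge3$, every integer $e$ satisfies $1+e\le\beta^e$, with equality only for $e=0$. Hence
$$b_{j_i}(1+j_i-\nu_i)\le\beta^{D-\nu_i}, \tag{5.4}$$
with equality only if $\nu_i=j_i$.

If $k<m$, the exponent in (5.3) is at most
$$(m-1)(M+\beta^{D-1})<mM<\Gamma.$$
If $k=m$ and $Q_\nu\ne0$, then (5.1) and (5.4) show that the exponent is at most $\Gamma$. Equality holds precisely when $\nu$ is a rearrangement of $\mathbf n$ and $j_i=\nu_i$ for every $i$. Call these the main groups.

After division by $t^\Gamma$, the bound (5.3) for every other group decreases to zero. At $t=t_0$ these bounds are summable, because $r|z_j|\le\rho$ and $\|\Delta'_kP\|_\rho<\infty$. By dominated convergence, the other groups together contribute $o(t^\Gamma)$.

For $|a|=j$, we have
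$$\ell_a(z_jX^{(j)})=t^{-jb_j}\zeta Y_a=t^{M+b_j}N_j^{-1}\zeta Y_a.$$
So the sum of the main groups, divided by $t^\Gamma$, is
$$
\zeta^m\sum h_{a_1\dots a_m}\frac1{N_{|a_1|}\cdots N_{|a_m|}}
\sum_{\substack{s_1,\dots,s_m\ \mathrm{distinct}\\ s_i\text{ of type }|a_i|}}
(Y_{a_1})_{s_1}\cdots(Y_{a_m})_{s_m}.
$$
Dropping the distinctness condition changes this by $O(1/\min_jN_j)$. Let hats denote averages over the factors of the relevant type. Since $\zeta^m=\eta$, we obtain
$$t^{-\Gamma}\pi_t(P)=\eta H(\widehat Y)+o(1) \tag{5.5}$$
in operator norm.

The same expansion applies to $\pi_t\otimes\bar\pi_t$. Each type now has a conjugate copy, which obeys the same estimates and contributes $\bar\zeta\,\bar Y_a$ in place of $\zeta Y_a$. Therefore
$$
t^{-\Gamma}(\pi_t\otimes\bar\pi_t)(P)=H(Z)+o(1),\qquad
Z_a=\zeta\,\widehat Y_a\otimes I+\bar\zeta\,I\otimes\overline{\widehat Y_a}. \tag{5.6}
$$

**Step 3: comparison of spectra.** The operators $\widehat R_j$ commute, since they act on different factors. By (5.2), $\|\widehat Y_a-\chi_a\widehat R_{|a|}\|\le\delta$. Replacing the factors in each monomial of $H$ one at a time gives
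$$\Big\|\eta H(\widehat Y)-\prod_j\widehat R_j^{\,\alpha_j}\Big\|\le C\delta \tag{5.7}$$
and
$$
\Big\|H(Z)-\eta\prod_j\big(\zeta\,\widehat R_j\otimes I+\bar\zeta\,I\otimes\overline{\widehat R_j}\big)^{\alpha_j}\Big\|\le C\delta. \tag{5.8}
$$
The constant $C$ depends only on $H$ and $\chi$, because $\|\widehat Y_a\|\le|\chi_a|+1$. In particular, it is independent of $\delta$ and $t$.

The operator subtracted in (5.8) is a polynomial in commuting positive contractions, so it is normal. By Lemma 4, all its eigenvalues have real part at most $1$. From (3.1) and (5.6),
$$\limsup_{t\to\infty}t^{-\Gamma}\mathfrak s\big((\pi_t\otimes\bar\pi_t)(P)\big)\le1+C\delta. \tag{5.9}$$

For the lower bound, let $d_j$ be the size of the matrices in $X^{(j)}$. Restrict (5.5) to
$$\mathcal H_t=\bigotimes_{j\in J}\operatorname{Sym}^{N_j}(\mathbb C^{d_j}).$$
This space is invariant under $\pi_t(P)$, $\widehat Y_a$ and $\widehat R_j$, since they all commute with permutations of factors of the same type.

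In $\mathcal H_t$, consider the joint spectral subspace on which every $\widehat R_j$ is at least $1-\delta$. By Lemma 3, its relative dimension is at least $\prod_j(\delta/2)^{d_j-1}$, a positive number independent of $t$. By (5.7), the quadratic form of the Hermitian operator $\eta H(\widehat Y)$ is at least $(1-\delta)^m-C\delta$ on its unit vectors. Lemma 2 gives
$$\liminf_{t\to\infty}t^{-\Gamma}\mathfrak s\big(\pi_t(P)\big)\ge(1-\delta)^m-C\delta. \tag{5.10}$$

Combining (2.3), (5.9) and (5.10), we find
$$2\big((1-\delta)^m-C\delta\big)\le1+C\delta.$$
This is false for small $\delta$. ∎

## 6. The quadratic part is positive semidefinite

Suppose $e^P$ is positive. By Proposition 6, $P$ has order at most two. As in Step 1 above,
$$\Delta'_2P=\sum_{a,b}c_{ab}\,\ell_a\otimes\ell_b$$
for a real symmetric array $(c_{ab})$. Since $\Delta_2'(\ell_a\ell_b)=\ell_a\otimes\ell_b+\ell_b\otimes\ell_a$, the series
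$$v_0=P-\tfrac12\sum_{a,b}c_{ab}\ell_a\ell_b \tag{6.1}$$
satisfies $\Delta_2'v_0=0$. It is therefore a Lie series.

**Proposition 7.** *The array $(c_{ab})$ is positive semidefinite.*

*Proof.* We may assume $m=2$. Let $\mathcal B$ be the Banach space of real functions $\xi$ on nonempty words with
$$\sup_w|\xi(w)|\rho^{-|w|}<\infty.$$
Extend each such function linearly. Since $\|\Delta'_2P\|_\rho<\infty$, the quadratic form
$$\mathcal Q(\xi)=\sum_{u,w\ne\varnothing}P(u⧢w)\,\xi(u)\xi(w)$$
is continuous on $\mathcal B$.

For a skew-Hermitian tuple $X$ with $\|X\|\le\rho$ and a vector $v$, put
$$\xi_{X,v}(w)=\operatorname{Im}\big(v^*w(X)v\big).$$
The set $\mathcal V$ of these functions is a linear subspace of $\mathcal B$. Direct sums give addition, rescaling $v$ gives nonnegative multiples, and conjugating $X$ and $v$ changes the sign.

**Step 1: $\mathcal Q\ge0$ on $\mathcal V$.** Suppose instead that $\mathcal Q(\xi_{X,v})=-\lambda<0$, with $\|v\|=1$.

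Let $G$ be the evaluation of $\Delta_2'P$ at $(X,X)$. Each $\ell_a(X)$ is skew-Hermitian, so $G$ is Hermitian and
$$(v\otimes v)^*G(v\otimes v)=-\mathcal Q(\xi_{X,v})=\lambda.$$
Put $R=vv^*$. Decompose a vector as $y+z$, with $y$ parallel and $z$ orthogonal to $v\otimes v$. Then
$$(y+z)^*G(y+z)\ge\lambda\|y\|^2-2\|G\|\|y\|\|z\|-\|G\|\|z\|^2.$$
Hence, for some $C>0$,
$$
G\ge\tfrac\lambda2I-C(I-R\otimes R)
\ge\tfrac\lambda2I-C\big((I-R)\otimes I+I\otimes(I-R)\big).
$$

Let $\pi_N$ consist of $N$ copies of $X$. By (2.1),
$$\binom N2^{-1}\pi_N(P)=B_N+O(1/N),$$
where
$$B_N=\binom N2^{-1}\sum_{s<s'}G_{ss'}\ge\tfrac\lambda2I-2C(I-\widehat R).$$

Restrict to $\operatorname{Sym}^N$, and choose $0<\delta<1$ with $2C\delta\le\lambda/4$. Lemmas 2 and 3 imply that $\mathfrak s(\pi_N(P))>0$ for large $N$. This contradicts the second assertion of Lemma 1.

**Step 2: arbitrary coefficients.** By continuity, $\mathcal Q\ge0$ on the closed subspace $\overline{\mathcal V}$. Let $\xi^{(n)}_{X,v}$ be the part of $\xi_{X,v}$ supported on words of length $n$. For real $|z|<1$,
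$$\xi_{zX,v}=\sum_{n\ge1}z^n\xi^{(n)}_{X,v}$$
converges in $\mathcal B$. Its Taylor coefficients at zero are limits of finite differences, so they belong to $\overline{\mathcal V}$.

The restrictions of elements of $\mathcal V$ to $L_n$ form a linear subspace of $L_n^*$. This subspace is dense. Indeed, in Proposition 5 take a unit vector with $Rv=v$, and then replace $(X,v)$ by $(\varepsilon X,\varepsilon^{-n/2}v)$ to arrange $\|X\|\le\rho$. Since $L_n^*$ is finite-dimensional, the subspace is all of $L_n^*$.

Given a finitely supported real family $(\chi_a)$, we can therefore find a finitely supported $\xi\in\overline{\mathcal V}$ with $\xi(\ell_a)=\chi_a$ for every $a$. Thus
$$\sum_{a,b}c_{ab}\chi_a\chi_b=\mathcal Q(\xi)\ge0.\qquad∎$$

## 7. Proofs of the theorems

**Proof of Theorem B.** If $P=0$, all three conditions hold, and $\mathbb E[S(w)^2]=0$ for nonempty $w$ forces $S=1$. Assume $P\ne0$.

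The implication (1)⇒(2) is the shuffle identity. The implication (2)⇒(3) follows from Propositions 6 and 7 together with (6.1).

*(3)⇒(1).* Take jointly Gaussian Brownian motions $B^a$ with $d\langle B^a,B^b\rangle_t=c_{ab}\,dt$. Solve
$$dS_t=S_t\Big(v_0\,dt+\sum_a\ell_a\circ dB_t^a\Big),\qquad S_0=1,$$
degree by degree. Each coefficient is a finite sum of iterated integrals and has all moments. Since the driving terms are Lie series, the Stratonovich product rule shows that $S_t$ is grouplike. Converting to Itô form gives
$$\frac d{dt}\mathbb ES_t=(\mathbb ES_t)P.$$
Hence $\mathbb ES_1=e^P$.

*Uniqueness.* We follow the unitary-development argument of [CL] and [CFL+, §2.3]. Suppose $\mathbb ES=e^P$. By (2.2), for every integer $k\ge1$,
$$\mathbb E[S(w)^{2k}]=e^P(w^{⧢2k})\le\|\Delta_{2k}e^P\|_\rho\,\rho^{-2k|w|}.$$
Put $r=\rho/(2d)$. Minkowski's inequality shows that $\|S\|_r$ has all moments.

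For a skew-Hermitian tuple with $\|X\|\le r$, the series
$$U_X(S)=\sum_wS(w)\,w(X)$$
therefore converges almost surely and in every $L^k$. Its sum is unitary, by the formula for the inverse of a grouplike series. The shuffle identity shows that all joint moments of the real and imaginary parts of these matrix entries are determined by $e^P$. The entries are bounded, so their joint laws are determined as well.

The maps $U_X$ separate grouplike series of finite norm $\|\cdot\|_r$. To see this, let $A$ be the lowest nonzero homogeneous component of the difference of two such series. It acts nontrivially by left multiplication on a sufficiently high truncation of $T$, so it is nonzero on some matrix tuple. It is then nonzero on some skew-Hermitian tuple, because these tuples form a real form of the space of all complex tuples. A small multiple of that tuple separates the two series.

By continuity, a countable dense set of tuples suffices. We obtain an injective Borel map between standard Borel spaces under which the law of the image of $S$ is determined. Such a map is a Borel isomorphism onto its image, so the law of $S$ is determined. ∎

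**Proof of Theorem A.** If $P$ is a polynomial, then $(c_{ab})$ is finitely supported and $v_0$ in (6.1) is a Lie polynomial. Factor the positive semidefinite matrix as $c_{ab}=\sum_r\sigma_{ar}\sigma_{br}$, and put $v_r=\sum_a\sigma_{ar}\ell_a$. Then
$$P=v_0+\tfrac12\sum_rv_r^2.$$
Conversely, every polynomial of this form satisfies condition (3) of Theorem B. The remaining assertions follow from Theorem B and its proof. ∎

**Remark.** Theorem A also constrains the nilpotent counterexamples of [B]. If a polynomial $P$ is not of the form in (3), then $e^P(u⧢u)<0$ for some $u\in T$. The function $S\mapsto S(u)$ factors through the free nilpotent group of step $\deg u$. Consequently, no probability measure on a free nilpotent group of that step or higher has the moments prescribed by $e^P$.
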